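\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{FCFS infinite bipartite matching of stationary ergodic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adan, Bu\v si\'c, Mairesse and Weiss proved that, under complete resource pooling, two independent i.i.d.\ sequences of customers and servers have a unique first come first served (FCFS) matching over $\bZ$. We remove all the independence assumptions. First, for any stationary ergodic sequence of customer--server pairs, the number $N$ of suitably normalized FCFS matchings over $\bZ$ is finite and positive if and only if complete resource pooling holds, and Loynes' scheme then couples with these matchings. This proves that FCFS has a maximal stability region in the extended bipartite matching model, a problem left open by Bu\v si\'c, Gupta and Mairesse. Second, we determine $N$ for i.i.d.\ pairs with an arbitrary joint law: $N=1$, except when the model is the double cover of a non-bipartite matching model, where $N=2$. Third, we find all the compatibility graphs for which $N=1$ for every input. On every other graph $N$ is unbounded. Finally, the exchange transformation preserves entropy, which extends the reversibility theorem and gives its converse.
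\end{abstract}

\section{Introduction}

We begin with the model. It is that of \cite{CKW,AW,ABMW}, with no assumption of independence.

\begin{definition}\label{def.model}
Let $\C$ and $\S$ be finite sets of customer types and server types, and let $G=(\C,\S,\E)$ be a connected bipartite \emph{compatibility graph}. An \emph{input} is a stationary ergodic sequence of pairs $z^n=(c^n,s^n)\in\C\times\S$, $n\in\bZ$. We write $\mu$ for the law of $z^0$, $F$ for its support, and $\alpha,\beta$ for its marginals, which are assumed positive on $\C$ and $\S$.
\end{definition}

Each item is to be linked to the earliest compatible item on the other side that is still available. Over $\bZ$ there is no first item from which to start, so neither existence nor uniqueness is automatic.

\medskip
{\bf Notations}: We write $u\sim v$ for adjacent vertices, and $I=\#\C$. For $C\subset\C$, let $\S(C)$ be the set of neighbors of $C$, and let $\alpha_C=\sum_{i\in C}\alpha_i$. We define $\beta_S$ similarly. \emph{Complete resource pooling} is the condition
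\begin{equation}\label{eq.crp}
\alpha_C<\beta_{\S(C)}\qquad\text{for all } C\subset\C,\ C\neq\emptyset,\ C\ne\C .
\end{equation}
We always discard the null set of inputs in which some type fails to occur infinitely often in both directions.

\medskip
{\bf Motivations and previous works}: Caldentey, Kaplan and Weiss \cite{CKW} introduced the model for two independent i.i.d.\ sequences. In that setting Adan and Weiss \cite{AW} found a product form and deduced that (\ref{eq.crp}) is the stability condition. Adan, Bu\v si\'c, Mairesse and Weiss \cite[Theorems 3 and 4]{ABMW} then constructed the matching over $\bZ$ by a scheme of Loynes' type \cite{Loynes}, and proved it unique and dynamically reversible. Their construction takes the stability result of \cite{AW} as its starting point, so it depends on independence.

Bu\v si\'c, Gupta and Mairesse \cite{BGM} allowed the pairs $z^n$ to be i.i.d.\ with any law $\mu$. This is the \emph{extended} model. They showed that (\ref{eq.crp}) is necessary for stability and that it is sufficient for the policy Match the Longest. They left open whether it is sufficient for FCFS. The question is recorded again in \cite{MBM21}, and we know of no solution.

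One further case is understood. The non-bipartite model of Mairesse and Moyal \cite{MM} is an extended model on a bipartite double cover. For it, Moyal, Bu\v si\'c and Mairesse proved stability by another product form \cite{MBM21}, and found exactly two FCFS matchings over $\bZ$ \cite{MBM23}. The work closest to ours is their paper \cite{MBM18}. It treats stationary ergodic pairs and several policies, and obtains a unique matching over $\bZ$ by renovation arguments, under additional hypotheses on the input and the matching structure.

\medskip
{\bf New contributions of the paper}: One would like the theorem of \cite{ABMW} to hold for every input that satisfies (\ref{eq.crp}). We show that existence does hold in this generality, that uniqueness can fail, and when it fails. Let $N$ be the number of FCFS matchings over $\bZ$, normalized as in Definition \ref{def.regular}.
\begin{itemize}
\item For every input, $1\le N<\infty$ if and only if (\ref{eq.crp}) holds. Loynes' scheme then couples with these $N$ matchings (Theorem \ref{thm.loynes}). The question of \cite{BGM} has a positive answer (Corollary \ref{cor.bgm}).
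\item For i.i.d.\ pairs, and more generally for non-null inputs, the non-bipartite model is the only exception to uniqueness. Uniqueness also holds if just one sequence is i.i.d.\ and independent of the other (Theorem \ref{thm.count}).
\item Uniqueness holds for all inputs if and only if the incompatible pairs form a product set. Otherwise $N$ can be arbitrarily large (Theorem \ref{thm.graphs}).
\item The exchange transformation preserves the marginals and the entropy rate of every input (Theorem \ref{thm.exchange}).
\end{itemize}

Several tools are borrowed. Lemma \ref{lem.one} is a form of the monotonicity lemma of \cite{ABMW}. The directed graph of Section \ref{sec.count} and Lemma \ref{lem.erase} go back to \cite{BGM}. Coupling by erasing words is used in \cite{MBM18,MBM23}. Finite random sets of solutions with a deterministic cardinality appear in Moyal's backward scheme \cite{Moyal}. Our markers are analogous to second class particles. The main new steps are the pathwise bound of Proposition \ref{prop.bound} and the merging arguments of Section \ref{sec.count}.

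\medskip
{\bf Organization}: Section \ref{sec.states} contains the definitions and two pathwise lemmas. Section \ref{sec.loynes} carries out Loynes' construction. Section \ref{sec.count} counts the matchings for non-null inputs, and Section \ref{sec.graphs} classifies the graphs. Section \ref{sec.exchange} treats the exchange transformation. The Appendix completes the proofs of Theorems \ref{thm.loynes} and \ref{thm.count}.

\section{FCFS bipartite matching, states and trajectories}\label{sec.states}

Consider two finite lists, one of customers and one of servers. A matching between them is complete if it leaves no compatible pair unmatched. It is FCFS if, for each link $(m,n)$, every server before $n$ that is compatible with $c^m$ is linked to a customer before $m$, and symmetrically. There is exactly one complete FCFS matching \cite{AW}. It can therefore be built by letting the items arrive one at a time, with the two lists interleaved in any way. Each arriving item takes the oldest compatible waiting item if there is one, and otherwise waits.

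A \emph{state} consists of a list of customers and a list of servers with no compatible pair. Unless stated otherwise the lists have the same length, which is the \emph{size} $|x|$ of the state $x$. If $w$ is a word of pairs, $x\cdot w$ is the state left when the items of $w$ arrive after those of $x$. One pair changes the size by at most one.

\begin{lemma}[Removing one item]\label{lem.one}
If one customer is removed from the lists, the set of unmatched items either loses one customer or gains one server, and is otherwise unchanged. The symmetric statement holds for servers.
\end{lemma}

\begin{proof}
Let the servers choose in order. Let $X$ and $X'$ be the sets of unavailable customers in the original and the reduced system, the removed customer being in $X'$ from the start. Suppose $X'=X\cup\{m\}$. If the next server does not choose $m$ in the original system, it acts identically in both. If it chooses $m$, then in the reduced system it chooses another customer, who takes over the role of $m$, or it stays unmatched. In the last case $X=X'$ from then on.
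\end{proof}

Hence, if $x$ is obtained from $y$ by deleting $k$ customers and $k$ servers, then
\begin{equation}\label{eq.lip}
|y\cdot w|\le |x\cdot w|+k\qquad\text{for every word } w .
\end{equation}

An \emph{FCFS matching over $\bZ$} is a perfect matching $A$ of $(c^m)_{m\in\bZ}$ with $(s^n)_{n\in\bZ}$, using compatible pairs, that has no two links $(m,n)$, $(m',n')$ with
\begin{equation}\label{eq.block}
m<m',\qquad n'<n,\qquad c^m\sim s^{n'} .
\end{equation}
For perfect matchings this is the definition of \cite{AW,ABMW}. Let $O_n(A)$ be the set of items in positions $\le n$ whose partners are in positions $>n$. By (\ref{eq.block}), the items of any one type have their partners in increasing order, so $O_n(A)$ is finite. The number of its customers minus the number of its servers does not depend on $n$.

\begin{definition}\label{def.regular}
The matching $A$ is \emph{balanced} if this difference is zero. It is \emph{regular} if it is balanced and $\liminf_{n\to\infty}|O_{-n}(A)|/n=0$. We write $\M$ for the set of regular FCFS matchings over $\bZ$, and $N=\#\M$.
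\end{definition}

Any uniqueness statement needs such a normalization, even in the i.i.d.\ case. With one type on each side, $\{(m,m+k):m\in\bZ\}$ is FCFS for every $k$. An unbalanced matching becomes balanced after a shift of the server indices, so Theorem \ref{thm.loynes} covers these matchings too. The need for the growth condition is shown at the start of Section \ref{sec.loynes}.

A \emph{stationary matching} is a random balanced FCFS matching that is jointly stationary with the input, possibly on a larger probability space. It is a.s.\ regular, because $|O_{-n}|/n\to0$ in probability.

A state is \emph{admissible at time $n$} if its items of each type are the most recent items of that type in the input up to position $n$. Such a state is determined by its numbers of items of each type. The empty state is admissible, and arrivals preserve admissibility. A \emph{trajectory} is a sequence of admissible states with $O_{n+1}=O_n\cdot z^{n+1}$.

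\begin{lemma}\label{lem.traj}
The map $A\mapsto(O_n(A))_{n\in\bZ}$ is a bijection from the balanced FCFS matchings over $\bZ$ to the trajectories indexed by $\bZ$.
\end{lemma}

\begin{proof}
By (\ref{eq.block}), $O_n(A)$ is an admissible state, and the links of $A$ among $O_n(A)$, $c^{n+1}$ and $s^{n+1}$ form the complete FCFS matching of these items. Conversely, the links made along a trajectory avoid (\ref{eq.block}) by the arrival rule. No item waits forever, since otherwise infinitely many later compatible items would be linked to the finitely many older waiting items.
\end{proof}

Only finitely many admissible states at time $n$ have a given size. A diagonal argument thus gives the following \emph{compactness} property. Suppose that a sequence of trajectories has starting times tending to $-\infty$, and that their sizes at each fixed time are bounded. Then a subsequence converges, at every time, to a trajectory indexed by $\bZ$.

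\section{Loynes' construction for stationary ergodic sequences}\label{sec.loynes}

We start with the case in which the classical argument applies. Suppose that the incompatible pairs form a product set $C_0\times S_0$. All waiting items then have types in $C_0$ or $S_0$, and
\begin{equation}\label{eq.lindley}
|O_n|=\max(|O_{n-1}|+\xi_n,\,0),\qquad \xi_n=\one\{c^n\in C_0\}+\one\{s^n\in S_0\}-1 .
\end{equation}
Under (\ref{eq.crp}) we have $\bE\xi_n<0$. Iterating (\ref{eq.lindley}) shows that every regular trajectory has $|O_n|=\sup_{p\le n}\sum_{m=p+1}^n\xi_m$. This is Loynes' solution, which vanishes at arbitrarily early times \cite[Chapter 2]{BB}. Hence $N=1$. If $C_0\times S_0$ is not empty, (\ref{eq.lindley}) also has solutions that grow linearly as $n\to-\infty$. They give balanced FCFS matchings that are not regular.

For other graphs the size does not satisfy a closed recursion, but we will bound it by a sequence of Loynes' type. Let $O^{[k]}$ be the trajectory that starts empty at time $-k$.

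\begin{theorem}\label{thm.loynes}
For any input, $\M$ is a.s.\ finite and non-empty if and only if complete resource pooling holds. In that case, almost surely:
\begin{itemize}
\item[(i)] $N$ equals a deterministic constant, and distinct members of $\M$ have distinct states at every time.
\item[(ii)] For every $n$ and all large enough $k$, $O^{[k]}$ coincides from time $n$ on with the trajectory of a member of $\M$. In particular, if $N=1$, Loynes' scheme converges to the unique regular matching.
\item[(iii)] A uniformly chosen member of $\M$ is a stationary matching.
\item[(iv)] $O^{[0]}$ eventually coincides with the trajectory of a member of $\M$. In the FCFS matching of $(c^n)_{n\ge1}$ with $(s^n)_{n\ge1}$, the links of each type have a limiting frequency.
\end{itemize}
\end{theorem}

The proof rests on the next proposition. We may assume $I\ge2$, since otherwise nothing ever waits.

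\begin{proposition}[Pathwise bound]\label{prop.bound}
Assume (\ref{eq.crp}). There are a constant $\kappa$ and a bounded stationary ergodic sequence $(\zeta_n)$ with $\bE\zeta_n<0$, where $\zeta_n$ is a fixed function of finitely many $z^m$ with $m\le n$, such that the following holds. Put
\[
Y_n=\kappa+\sup_{p\le n}\sum_{m=p+1}^n\zeta_m ,
\]
which is a.s.\ finite. Then $|O^{[k]}_n|\le Y_n$ for all $n\ge-k$, and $|O_n(A)|\le Y_n$ for all $n$ and all $A\in\M$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1]$ be the smallest of the differences $\beta_{\S(C)}-\alpha_C$ in (\ref{eq.crp}), and let $L=\lceil 4I/\delta\rceil$. For an integer $T$, let $\gamma_i(p)$ and $\sigma_j(p)$ count the customers of type $i$ and the servers of type $j$ in positions $(p-T,p]$. Define
\[
\zeta_n=-\frac{3\delta}{4}+\frac1{LT}\sum_{l=0}^{L-1}\sum_{i\in\C}|\gamma_i(n-lT)-\alpha_iT|+\frac1T\sum_{j\in\S}|\sigma_j(n)-\beta_jT| \;\ge\,-1 .
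\]
By the $L^1$ ergodic theorem we can fix $T$ so that $\bE\zeta_n\le-\delta/2$.

Along any trajectory, let $R^l_n$ be the number of customers of $O_n$ in positions $\le n-lT$, and let $\Phi_n=\frac1L\sum_{l=0}^{L-1}R_n^l$. Then $|O_n|-LT\le\Phi_n\le|O_n|$. We claim that, if the trajectory is defined at time $n-T$,
\begin{equation}\label{eq.drift}
|O_n|>LT\quad\Longrightarrow\quad \Phi_n\le\Phi_{n-T}+T\zeta_n .
\end{equation}
Fix $l<L$ and put $p=n-(l+1)T$. Let $C$ be the set of types of the customers of $O_n$ in positions $\le p$. It is not empty, because $|O_n|>LT$. It is not all of $\C$, because $O_n$ contains a server, and this server is incompatible with every type in $C$.

Every server with type in $\S(C)$ that arrives during $(n-T,n]$ finds a compatible customer waiting in a position $\le p$. It therefore takes one of the $R^l_{n-T}$ customers in such positions. The other customers counted by $R^l_n$ lie in $(p,p+T]$. If one of them has a type outside $C$, then the oldest customer of that type in $O_n$ also lies in $(p,p+T]$. Let $\varepsilon_l=1$ if this interval contains the oldest customer of some type in $O_n$, and let $\varepsilon_l=0$ otherwise. We obtain
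\[
R^l_n\le R^l_{n-T}-\sum_{j\in\S(C)}\sigma_j(n)+\sum_{i\in C}\gamma_i(n-lT)+T\varepsilon_l .
\]
The $L$ intervals are disjoint, so $\sum_l\varepsilon_l\le I$. Averaging over $l$, and using $\alpha_C-\beta_{\S(C)}\le-\delta$ and $I/L\le\delta/4$, gives (\ref{eq.drift}).

Now take a trajectory on $[n_0,n]$. Let $p$ be the last time in this interval with $|O_p|\le LT$, or $p=n_0$ if there is none. We claim that
\begin{equation}\label{eq.sum}
|O_n|\le|O_p|+(L+3)T+\sum_{m=p+1}^n\zeta_m .
\end{equation}
This is clear if $n-p<T$. Otherwise we sum (\ref{eq.drift}) over the times $p+T,\dots,n$ and get
\[
T\big(|O_n|-T-LT\big)\le\sum_{m=n-T+1}^n\Phi_m\le\sum_{m=p}^{p+T-1}\Phi_m+T\sum_{m=p+T}^n\zeta_m\le T\big(|O_p|+T\big)+T\sum_{m=p+T}^n\zeta_m .
\]
Since $\zeta_m\ge-1$, (\ref{eq.sum}) follows.

Take $\kappa=(2L+3)T$. If $|O_p|\le LT$, then (\ref{eq.sum}) gives $|O_n|\le Y_n$. This always happens for $O^{[k]}$ with $n_0=-k$. For a regular trajectory, let $n_0\to-\infty$ along a sequence on which $|O_{n_0}|=o(|n_0|)$. By the ergodic theorem, the right side of (\ref{eq.sum}) with $p=n_0$ tends to $-\infty$. So for $n_0$ far enough we must have $|O_p|\le LT$.
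\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.loynes}]
The necessity of (\ref{eq.crp}) is proved in the Appendix. Assume (\ref{eq.crp}). As $Y$ is stationary and finite, $\liminf Y_{-n}/n=0$ a.s. By Proposition \ref{prop.bound} and Lemma \ref{lem.traj}, $\M$ corresponds exactly to the trajectories indexed by $\bZ$ with $|O_n|\le Y_n$ for all $n$. Applying compactness to the $O^{[k]}$ shows that $\M\ne\emptyset$.

Let $\A_n=\{O_n(A):A\in\M\}$, a finite set. By compactness, $x\in\A_n$ if and only if, for every $k$, some trajectory on $[n-k,n]$ with sizes bounded by $Y$ ends at $x$. Thus $\A_n$ is a measurable function of $(z^m)_{m\le n}$. The map $x\mapsto x\cdot z^{n+1}$ sends $\A_n$ onto $\A_{n+1}$. The sequence $\#\A_n$ is therefore non-increasing, stationary and ergodic, so it is a.s.\ equal to a constant. All these maps are then bijections, which proves (i).

Suppose $O^{[k]}_n\notin\A_n$ for infinitely many $k$. Compactness then gives a member of $\M$ whose state at time $n$ is not in $\A_n$, which is absurd. This proves (ii). Shifting the input shifts $\M$, which gives (iii).

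By stationarity and (ii), $\bP(O^{[0]}_k\in\A_k)=\bP(O^{[k]}_0\in\A_0)\to1$. The events $\{O^{[0]}_k\in\A_k\}$ increase with $k$, so $O^{[0]}$ eventually follows a member of $\M$. Birkhoff's theorem, applied to the matching in (iii), shows that a.s.\ every member of $\M$ has limiting link frequencies. This proves (iv).
\end{proof}

\section{The number of FCFS matchings over $\bZ$}\label{sec.count}

We assume (\ref{eq.crp}) throughout this section. We call the elements of $F$ \emph{letters}. We write $a\to b$ if the customer of the letter $a$ is compatible with the server of the letter $b$. A letter $\ell$ with $\ell\to\ell$ is a \emph{loop}.

\begin{definition}
The model is \emph{symmetric} if there are no loops and $a\to b$ implies $b\to a$. The input is \emph{non-null} if $\bP(z^1=t\mid z^n,\,n\le0)>0$ a.s.\ for every $t\in F$.
\end{definition}

A symmetric model is the double cover of the non-bipartite model of \cite{MM} on the graph $(F,\to)$. Sequences of i.i.d.\ pairs are non-null, and so are Markov chains on $F$ with positive transition probabilities.

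\begin{theorem}\label{thm.count}
Assume complete resource pooling.
\begin{itemize}
\item[(i)] If the input is non-null, then $N=2$ if the model is symmetric, and $N=1$ otherwise.
\item[(ii)] If $\bP(s^1=j\mid (c^m)_{m\in\bZ},(s^n)_{n\le0})>0$ a.s.\ for every $j\in\S$, then $N=1$.
\end{itemize}
\end{theorem}

Part (ii) covers i.i.d.\ servers with any independent stationary ergodic sequence of customers. It is proved in the Appendix. We prove (i) by constructing words that merge states.

\subsection{Erasing and merging}

We label the two items of a letter $t$ by $t^+$ (the customer) and $t^-$ (the server). Let $\hat G$ be the bipartite graph on these labels with $a^+\sim b^-$ if and only if $a\to b$. It arises from $G$ by duplicating vertices, so it is connected. For $a\not\to b$, we write $(a,b)$ for the state that consists of $a^+$ and $b^-$. All words are now words over $F$.

\begin{lemma}[Erasing]\label{lem.erase}
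The directed graph $(F,\to)$ is strongly connected. For every state $x$ there is a word $w$ with $x\cdot w=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that no arc leaves a non-empty set $\Lambda\subsetneq F$, and let $C$ be the set of customer types of its letters. Every letter with its server in $\S(C)$ lies in $\Lambda$. Hence $\beta_{\S(C)}\le\mu(\Lambda)\le\alpha_C$, and $C\neq\C$ because $\mu(\Lambda)<1$. This contradicts (\ref{eq.crp}).

Given $x\ne\emptyset$, take a shortest walk $a\to t\to\cdots\to b$ of positive length from a waiting customer $a^+$ to a waiting server $b^-$. Its length is at least two. When $t$ arrives, $t^-$ takes a waiting customer. If $t^+$ takes a waiting server, the size drops. Otherwise the size is unchanged and the shortest such walk becomes shorter. The result follows by induction.
\end{proof}

\begin{corollary}\label{cor.bgm}
Let the pairs $z^n$ be i.i.d.\ with any law $\mu$ that satisfies (\ref{eq.crp}). For the FCFS Markov chain of states, $\emptyset$ is positive recurrent and is a.s.\ reached from every state. The chain has a unique stationary law, which attracts every initial law in the Ces\`aro sense, and under which the size has an exponential tail.
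\end{corollary}

\begin{proof}
By (\ref{eq.lip}) and Proposition \ref{prop.bound}, the chain started from $x$ at time $0$ has size at most $|x|+Y_n$ at time $n$. Its laws are therefore tight, and a.s.\ it visits some finite set infinitely often. With Lemma \ref{lem.erase}, this gives all the claims except the last. The $\zeta_n$ are now bounded and finitely dependent, with negative mean. Hoeffding's inequality and a union bound over $p$ show that $Y_0$ has an exponential tail. The stationary size is stochastically dominated by $Y_0$.
\end{proof}

Since (\ref{eq.crp}) is necessary for stability \cite{BGM}, the stability region of FCFS is maximal.

We say that $x$ and $y$ \emph{can be merged} if $x\cdot w=y\cdot w=\emptyset$ for some word $w$. A word is \emph{neutral} if $\emptyset\cdot w=\emptyset$.

\begin{lemma}[Reduction]\label{lem.reduce}
If $y$ contains $a^+$ and $b^-$, and $\emptyset$ and $(a,b)$ can be merged, then $|y\cdot w|<|y|$ for some neutral word $w$. Consequently, if $\emptyset$ can be merged with every state of size one, then any two states can be merged.
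\end{lemma}

\begin{proof}
Apply (\ref{eq.lip}) to the word that merges $\emptyset$ and $(a,b)$. For the second claim, erase one of the two states and then shrink the other by neutral words.
\end{proof}

\subsection{Charges and markers}

The \emph{charge} $q(x)$ of a state is a vector indexed by the vertices of $\hat G$. At $t^+$ it is the number of waiting items $t^+$, and at $t^-$ it is minus the number of waiting items $t^-$. A \emph{long run} of $t$ consists of $K$ copies of $t$, where $K$ is at least the number of waiting items adjacent to $t^+$, and at least the number adjacent to $t^-$. All these waiting items get matched during the run. Counting what is left gives two rules.
\begin{itemize}
\item[(R1)] If $t$ is not a loop, the charge on the neighbors of $t^+$ moves to $t^+$, and the charge on the neighbors of $t^-$ moves to $t^-$. Then $K$ is added at $t^+$ and $-K$ at $t^-$.
\item[(R2)] If $t$ is a loop, let $\Gamma(t)$ be the set of vertices adjacent to $t^+$ or $t^-$, which includes $t^+$ and $t^-$. All the charge on $\Gamma(t)$ moves to $t^+$ if its total is $\ge0$, and to $t^-$ if its total is $\le0$.
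\end{itemize}

We now apply the same runs, long for both states, to $x=\emptyset$ and $y=(a,b)$. Initially $q(y)-q(x)=e_P-e_Q$ with $P=a^+$ and $Q=b^-$, where $e_v$ is the unit vector at $v$. The rules preserve this form, and the \emph{markers} $P$ and $Q$ move as follows.

Under (R1), a marker adjacent to $t^+$ or $t^-$ moves to that vertex. Under (R2), a marker in $\Gamma(t)$ moves to $t^+$ or $t^-$, and it moves to $t^-$ if the total charge on $\Gamma(t)$ is negative in both states. If both markers are in $\Gamma(t)$, they meet. All other markers stay where they are.

If the markers meet, the two states have equal charges. In both, the waiting items of each label are the most recent ones, so the states are equal. By Lemma \ref{lem.erase}, $\emptyset$ and $(a,b)$ can then be merged.

\subsection{Models without loops}

\begin{proposition}\label{prop.noloop}
Suppose that there are no loops, and that $\emptyset$ and $(a,b)$ cannot be merged. Then the model is symmetric, and $a$ and $b$ have the same neighbors in $(F,\to)$.
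\end{proposition}

\begin{proof}
For a vertex $v=t^\pm$, write $v'=t^\mp$. By (R1), for each $v$ there is a move $[v]$ that sends the neighbors of $v$ to $v$, sends the neighbors of $v'$ to $v'$, and fixes all other vertices. Let $\K$ be the set of unordered pairs of vertices that no sequence of moves brings together. It is closed under moves and contains $\{a^+,b^-\}$.

We first show that no pair in $\K$ lies on one side of $\hat G$. Otherwise, take such a pair at the smallest distance $e$, and join it by a shortest path $v_0,\dots,v_e$. The number $e$ is even. It is at least $4$, since for $e=2$ the move $[v_1]$ brings the pair together. The minimality of $e$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $\{P,Q\}\in\K$ and there is a walk $P,v,\dots,Q$ of length $e-1$, then $v'\sim Q$ and $\{v,v'\}\in\K$.
\end{itemize}
Indeed, if $v'\not\sim Q$, then $[v]$ produces the pair $\{v,Q\}$, which lies on one side at distance at most $e-2$.

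The move $[v_1]$ fixes $v_e$, so $\{v_1,v_e\}\in\K$. By $(*)$, $v_2'\sim v_e$ and $\{v_2,v_2'\}\in\K$. This pair is joined by the walk $v_2,\dots,v_e,v_2'$ of length $e-1$. So $(*)$ gives $v_3'\sim v_2'$ and $\{v_3,v_3'\}\in\K$. Continuing, we find that $v_e,v_2',v_3',\dots,v_{e-2}'$ is a walk. The first step of the same argument, from the other end of the path, gives $v_{e-2}'\sim v_0$. Thus $v_e$ and $v_0$ are joined by a walk of length $e-2$, a contradiction.

Now let $\{P,Q\}\in\K$ and $v\sim P$. The move $[v]$ cannot leave the two markers on one side. Therefore $v'\sim Q$ and $\{v,v'\}\in\K$. As $\hat G$ is connected, it follows that $\{v,v'\}\in\K$ for every vertex $v$. Hence $u\sim v$ implies $u'\sim v'$, which says that the model is symmetric. The same observation, applied to $\{a^+,b^-\}$ in both orders, shows that $a\to t$ if and only if $t\to b$.
\end{proof}

\subsection{Models with a loop}

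A long run of a loop does not let us choose the side on which a marker lands. The next two lemmas show that either the states can be merged directly, or a large charge can be brought to the loop to force the choice.

Fix a loop $\ell$. For each letter $u$, choose a shortest path $\ell=u_0\to u_1\to\cdots\to u_r=u$, in such a way that initial segments of chosen paths are chosen. Call $u$ \emph{open} if it has no arc to any of $u_0,\dots,u_r$. The loop $\ell$ is not open.

\begin{lemma}\label{lem.closed}
If no letter is open, then $\emptyset$ can be merged with every state $(a,b)$.
\end{lemma}

\begin{proof}
For $b\ne\ell$, with chosen path $u_0\to\cdots\to u_r\to b$, let $w_b$ be the word $u_ru_{r-1}\cdots u_0$. We first show that $w_b$ is neutral. Start from $\emptyset$. By induction, after the letter $u_p$ the state is either $\emptyset$ or $(u_k,u_p)$, where $k\ge p$ and $u_k$ has no arc to any of $u_p,\dots,u_k$. Indeed, in the latter state the next customer $u_{p-1}^+$ takes $u_p^-$, and the next server $u_{p-1}^-$ either takes $u_k^+$ or waits. For $p=0$ the second alternative would make $u_k$ open.

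The word $w_b$ turns a single waiting server $b^-$ into a single waiting server $\ell^-$. By Lemma \ref{lem.one}, $(a,b)\cdot w_b$ is $\emptyset$ or has the form $(\tilde a,\ell)$. It is therefore enough to merge $\emptyset$ with a state $(a,\ell)$.

Take a shortest path $a\to v_1\to\cdots\to v_k\to\ell$, and let $w=v_1\cdots v_k\ell$. Each $v_i^-$ takes the preceding customer, and $v_k^+$ takes the waiting $\ell^-$. So $(a,\ell)\cdot w=\emptyset$. The same word turns a single waiting customer $a^+$ into a single waiting customer $\ell^+$. By Lemma \ref{lem.one}, $\emptyset\cdot w$ is $\emptyset$ or has the form $(\ell,b)$.

In the latter case we apply the neutral word $w_b=u_r\cdots u_0$, where $r\ge1$ because $\ell\not\to b$. The chosen path is shortest, so $\ell\not\to u_p$ for $p\ge2$. The state therefore passes through $(\ell,u_r),\dots,(\ell,u_2)$, is emptied by $u_1$, and stays empty after $\ell$.
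\end{proof}

\begin{lemma}[Forcing a side]\label{lem.pump}
If some letter is open, then from any two states with markers there is a sequence of long runs with the following effect. A marker adjacent to $\ell^-$ ends at $\ell^-$. Any other marker ends at $\ell^-$, stays where it is, or moves along one edge.
\end{lemma}

\begin{proof}
Let $u=u_r$ be open, with $r$ minimal. Then $r\ge1$, the letter $u$ is not a loop, and each $u_p$ with $p<r$ has an arc to one of $u_0,\dots,u_p$. We apply runs of $u_r,u_{r-1},\dots,u_0$, of lengths $K,K+K_{r-1},\dots,K+K_0$. The $K_p$ will not depend on $K$, and $K$ will be large.

We claim that the $K_p$ can be chosen so that all runs are long and, after the run of $u_p$, both charges equal
\[
K e_{u^+}-K e_{u_p^-}+O(1),
\]
with an error bounded independently of $K$. For $p=r$ this is (R1). Suppose it holds for $p\ge1$. We have $u_p^-\sim u_{p-1}^+$, and $u^+\not\sim u_{p-1}^-$ because $u$ is open. So $K+O(1)$ waiting items are adjacent to $u_{p-1}^+$, and $O(1)$ are adjacent to $u_{p-1}^-$. A suitable $K_{p-1}$ makes the next run long. Rule (R1) or (R2) then gives the claim for $p-1$. If $u_{p-1}$ is a loop, the total charge on $\Gamma(u_{p-1})$ is $-K+O(1)<0$, so markers there land on $u_{p-1}^-$.

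Say that the run of $u_p$ \emph{catches} a marker if the marker is adjacent to $u_p^+$ or $u_p^-$ at that time. A marker that is never caught stays in place. A marker sent to $u^+$ by the first run has moved along one edge, and is never caught again since $u$ is open.

Every other caught marker ends at $\ell^-$. To see this, suppose that it is caught by the run of $u_p$. If $p=0$, it lands on $\ell^-$. If $p\ge1$ and it lands on $u_p^-$, it is caught by the next run. If it lands on $u_p^+$, then $p<r$ and $u_p$ is not a loop. So $u_p$ has an arc to some $u_k$ with $k<p$, and the marker is caught by a later run.

Finally, a marker adjacent to $\ell^-$ is caught by the last run at the latest. It starts on the customer side, so the first run does not send it to $u^+$.
\end{proof}

\begin{proposition}\label{prop.loop}
If there is a loop, then $\emptyset$ can be merged with every state $(a,b)$.
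\end{proposition}

\begin{proof}
Suppose not, so that the markers can never be made to meet. By Lemma \ref{lem.closed}, Lemma \ref{lem.pump} applies to every loop $\ell$. Exchanging the roles of customers and servers, and reversing all arcs, gives the same conclusion with $\ell^+$ in place of $\ell^-$. Together with (R1), this shows that we can move either marker to any adjacent vertex, while the other marker moves along at most one edge.

Fix a loop $\ell$, and use these steps to bring $Q$ to $\ell^-$. Then move $P$ toward $\ell^-$ along a shortest path, and follow each step by a long run of $\ell$. After each step $Q$ lies in $\Gamma(\ell)$. As long as $P\notin\Gamma(\ell)$, the run returns $Q$ to $\ell^+$ or $\ell^-$ and does not move $P$. Once $P\in\Gamma(\ell)$, the run makes the markers meet, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}(i)]
The set $\A_0$ depends only on the past. Given the past, every word over $F$ has positive probability of arriving next. By Theorem \ref{thm.loynes}(i), a.s.\ no two distinct states of $\A_0$ can be merged. If the model is not symmetric, Propositions \ref{prop.noloop} and \ref{prop.loop} and Lemma \ref{lem.reduce} show that any two states can be merged. Hence $N=1$.

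Suppose that the model is symmetric. Call a state \emph{diagonal} if its two lists carry the same sequence of letters. An arriving letter $t$ either deletes the first neighbor of $t$ from both lists, or is appended to both. So diagonal states stay diagonal, and their size changes by exactly one at each step. In particular $|O^{[k]}_0|\equiv k\pmod 2$, and Theorem \ref{thm.loynes}(ii) gives $N\ge2$.

It remains to show that among any three states, two can be merged. Erasing them one after another makes all three diagonal. Two of them then have sizes of the same parity. Erasing one of these leaves $\emptyset$ and a diagonal state $y$ of even size. Neutral words have even length, so it suffices to shrink $y$ by a neutral word whenever $|y|\ge2$.

If $y$ contains letters with different neighborhoods, this follows from Proposition \ref{prop.noloop} and Lemma \ref{lem.reduce}. Otherwise, let $a$ be a letter of $y$. There is a path $a\to t\to\tilde t$ such that $\tilde t$ and $a$ have different neighborhoods. If there were none, the component of $a^+$ in $\hat G$ would contain only the servers adjacent to $a^+$, and would miss $a^-$. The word $t\tilde t$ is neutral. It either lowers $|y|$ by two, or replaces one letter of $y$ by $\tilde t$, which leads to the previous case.
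\end{proof}

\section{Compatibility graphs with a unique matching}\label{sec.graphs}

A periodic sequence with a uniformly random shift is stationary and ergodic. Such inputs show that the finiteness in Theorem \ref{thm.loynes} cannot be improved to a bound in terms of $G$.

\begin{theorem}\label{thm.graphs}
If the incompatible pairs of $G$ form a product set, possibly empty, then $N=1$ for every input with complete resource pooling. For every other connected $G$ and every $m\ge1$, there is a periodic input with complete resource pooling and $N>m$.
\end{theorem}

\begin{proof}
The first claim was proved at the start of Section \ref{sec.loynes}. For the second, place two distinguishable pebbles on distinct non-adjacent vertices of $G$. A move slides one pebble along an edge and must lead to another such configuration. Moves are reversible.

\emph{Some vertex can be visited by both pebbles.} Suppose first that two customer types have incomparable neighborhoods. Then $G$ has two disjoint edges with no edge between them. Two such edges at the smallest distance are at distance two, and give an induced path $v_1,\dots,v_5$. The moves
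\[
(v_1,v_3),\ (v_1,v_4),\ (v_1,v_5),\ (v_2,v_5),\ (v_3,v_5)
\]
take both pebbles through $v_3$. Otherwise the customer neighborhoods are nested. They take at least three values, since the incompatible pairs do not form a product set. So there are types $c_1,c_2,c_3$ and $s_1,s_2,s_3$ with $c_i\sim s_j$ if and only if $j\le i$. The moves
\[
(c_1,s_2),\ (c_1,c_3),\ (c_1,s_3),\ (s_1,s_3),\ (c_2,s_3),\ (s_2,s_3)
\]
take both pebbles through $s_2$. Let $\mathcal D$ be the set of configurations reachable from those displayed.

\emph{Every vertex is visited.} Suppose that a configuration of $\mathcal D$ has a pebble at $u$, and let $v\sim u$. If $v$ is not adjacent to the other pebble, the first pebble can move to $v$. If $v$ is adjacent to both, make any available move. One exists because $\mathcal D$ has more than one element. The moved pebble is now on the same side as $v$ and is not at $v$, so the other pebble can move to $v$. As $G$ is connected, all vertices are visited. The ranges of the two pebbles are connected and intersect. Hence the edges used by the moves in $\mathcal D$ form a connected spanning subgraph $H$ of $G$.

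\emph{The input.} Take a closed sequence of moves that uses every move in $\mathcal D$. Start it with one pebble on a customer type $c$ and the other on a server type $s$. For each move to a vertex $v$, let $m$ items of type $v$ arrive. Each pebble moves to the two sides equally often, so equally many customers and servers arrive. Repeating this block defines two periodic sequences with a common period. Recall that the way they are interleaved does not affect the matching.

For $0\le i\le m$, start a period with $i$ customers of type $c$ and $i$ servers of type $s$ waiting. By induction, after each move the waiting items form one pile under each pebble. A pile has $i$ items when its pebble is on its initial side, and $m-i$ items otherwise. The state at the end of the period is thus the initial one. This gives $m+1$ distinct bounded trajectories indexed by $\bZ$, so $N>m$.

Finally, average the link frequencies of the trajectories $i=0$ and $i=m$. The result is a probability on $\E$ with marginals $\alpha$ and $\beta$ that is positive on $H$. For $\emptyset\ne C\subsetneq\C$, the difference $\beta_{\S(C)}-\alpha_C$ is the mass of the edges from $\C\setminus C$ to $\S(C)$. It is positive because $H$ is connected and spanning.
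\end{proof}

\section{Exchange transformation and entropy}\label{sec.exchange}

The exchange transformation of \cite{ABMW} swaps the two items of each link: if $(m,n)\in A$, then $\tilde c^n=c^m$ and $\tilde s^m=s^n$. Write $\tilde z^n=(\tilde c^n,\tilde s^n)$, and let $h$ denote the entropy rate. Under (\ref{eq.crp}) there is a stationary matching $A$ for which $(z,A)$ is ergodic. Any ergodic component of the matching in Theorem \ref{thm.loynes}(iii) will do.

\begin{theorem}\label{thm.exchange}
Assume complete resource pooling, and let $A$ be such a matching. Then $\tilde z$ is stationary and ergodic with marginals $\alpha,\beta$. The links of $A$ form a regular FCFS matching of $\tilde z$ in reversed time, and
\[
h(\tilde z)=h(z).
\]
In particular, the exchanged sequences are independent and i.i.d.\ if and only if the original sequences are.
\end{theorem}

\begin{proof}
The sequence $\tilde z$ is a factor of $(z,A)$, so it is stationary and ergodic. For each type, its counts in positions $1,\dots,n$ before and after the exchange differ by at most $|O_0|+|O_n|$. The marginals are therefore unchanged.

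As observed in \cite[Lemma 6]{ABMW}, the FCFS property survives exchange followed by time reversal. Indeed, these operations send the link $(m,n)$ to $(-n,-m)$, and the forbidden pattern (\ref{eq.block}) to itself. The new matching is balanced and stationary, hence regular.

Apply Theorem \ref{thm.loynes} to $z$ and to the reversal of $\tilde z$. Given all of $z$, there are at most $N$ possibilities for $A$, and hence for $\tilde z$. Given all of $\tilde z$, there are likewise boundedly many possibilities for $z$. For jointly stationary processes on finite alphabets, the Abramov--Rokhlin formula \cite{Down} states that
\[
h(z,\tilde z)=h(z)+\lim_{n\to\infty}\frac1n H\big(\tilde z^1,\dots,\tilde z^n\mid (z^m)_{m\in\bZ}\big).
\]
The conditional entropy is at most $\log N$, so $h(z,\tilde z)=h(z)$. In the same way $h(z,\tilde z)=h(\tilde z)$.

An input with marginals $\alpha,\beta$ has entropy rate at most $H(\alpha)+H(\beta)$. Equality holds exactly when its two sequences are independent and i.i.d. This gives the last claim.
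\end{proof}

\appendix

\section{Appendix: Completion of the proofs of Theorems \ref{thm.loynes} and \ref{thm.count}}

\begin{proof}[Proof of necessity in Theorem \ref{thm.loynes}]
Suppose that $\M$ is a.s.\ finite and non-empty, and that $\alpha_C\ge\beta_{\S(C)}$ for some $\emptyset\ne C\subsetneq\C$. Then $\S(C)\ne\S$. Along a trajectory, let $\Delta_n$ be the number of waiting customers with types in $C$, minus the number of waiting servers with types in $\S(C)$. Then
\begin{equation}\label{eq.delta}
\Delta_n-\Delta_{n-1}=\one\{c^n\in C\}-\one\{s^n\in\S(C)\}+\chi_n ,
\end{equation}
where $\chi_n\ge0$ counts the links made at time $n$ between a customer outside $C$ and a server in $\S(C)$.

Choose $A$ uniformly in $\M$. This can be done measurably, by the Lusin--Novikov theorem. Then $\Delta_n$ is stationary with bounded increments, so the increments have mean zero. Hence $\bE\chi_n=\beta_{\S(C)}-\alpha_C\le0$. So a.s.\ $\chi_n=0$ for all $n$ and all $A\in\M$.

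Fix $A\in\M$ and $k\ge1$. Add to $O_{-n}(A)$ the $k$ most recent non-waiting customers of some type in $C$, and the $k$ most recent non-waiting servers of some type outside $\S(C)$. Match the resulting lists FCFS. This gives an admissible state and raises $\Delta_{-n}$ by at least $k$. Let $O'$ be the trajectory that starts there.

By Lemma \ref{lem.one}, $|O'_m|\le|O_m(A)|+k$ for all $m\ge-n$. By (\ref{eq.delta}), $\Delta'_0\ge\Delta_0(A)+k$. Letting $n\to\infty$ and using compactness, we obtain a regular matching with $\Delta_0\ge\Delta_0(A)+k$. As $k$ is arbitrary, $\M$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}(ii)]
Fix the customer sequence. A \emph{front} is a set $X\subset\bZ$ that differs from $(-\infty,0]$ in finitely many places and meets the customers of each type in an initial segment. A server acts on a front by adding the first compatible customer outside it. As in Lemma \ref{lem.one}, two fronts that differ by one element still do so afterwards. So the size of the symmetric difference of two fronts never increases.

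We claim that if $\#(X\setminus X')=\#(X'\setminus X)$, then some finite word of servers makes $X$ and $X'$ equal. Suppose first that both differences are single customers, of types $i$ and $i'$ respectively.

If these types have a common neighbor $j$, apply many servers of type $j$. Both fronts then meet the customers compatible with $j$ in the same initial segment, so they are equal. Otherwise, let $i,j,i''$ begin a shortest path from $i$ to $i'$ in $G$. After many servers of type $j$, the two initial segments differ by one customer. Each further server of type $j$ advances this customer by one place among those compatible with $j$. We stop when its type is $i''$. The distance between the two differing types has dropped by two, and we repeat.

In general, form a front $X''$ from $X$ by removing the last customer of some type in $X\setminus X'$ and adding the first customer of some type in $X'\setminus X$. A word that makes $X$ and $X''$ equal strictly lowers the symmetric difference of $X$ and $X'$. The claim follows by induction.

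For $A\in\M$, the customers linked to the servers in positions $\le0$ form a front. It is determined by $O_0(A)$ and the customer sequence. The fronts of two members of $\M$ satisfy the hypothesis of the claim, because both matchings are balanced. Given the customers and $(s^n)_{n\le0}$, every finite word of servers has positive probability of arriving next.

So if $N\ge2$, then with positive probability two distinct members of $\M$ use the same customers for the servers up to some position. They then have the same links for all later servers, and the same state at all large times. This contradicts Theorem \ref{thm.loynes}(i).
\end{proof}

\end{document}
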